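\documentclass{amsart}
\usepackage{amssymb,a4wide}

\newcommand{\R}{\mathbb R}
\newcommand{\Par}{\mathcal P}
\newcommand{\F}{\mathcal F}
\newcommand{\hn}{\widehat\nabla}
\newcommand{\hR}{\widehat R}
\newcommand{\rk}{\operatorname{rank}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\title[Degree of mobility in Lorentzian signature: a short proof]{A short proof of the Fedorova--Matveev theorem on the degree of mobility of Lorentzian metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fedorova and Matveev determined the possible degrees of mobility of a simply connected Riemannian or Lorentzian manifold that admits a geodesically, but not affinely, equivalent metric. We give a short proof of their theorem. It starts, as theirs does, from the extended system of Kiosak and Matveev, and replaces the three cases that follow by a single application of the spectral theorem. No holonomy decomposition, Jordan form or local normal form of the metric is needed.
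\end{abstract}

\maketitle

\section{Introduction.}

\subsection{Main definitions and results.}

Throughout, $(M,g)$ is a smooth connected pseudo-Riemannian manifold of dimension $n\ge 3$. Two metrics on $M$ are \emph{geodesically equivalent} if they have the same unparametrized geodesics, and \emph{affinely equivalent} if they have the same Levi-Civita connection. The metrics geodesically equivalent to $g$ are governed by the linear equation \eqref{basic} below. The \emph{degree of mobility} $D(g)$ is the dimension of its solution space.

Our purpose is to give a short proof of the main theorem of \cite{FM}.

\begin{thm}[Fedorova--Matveev]\label{main}
Let $(M^n,g)$, $n\ge 3$, be a connected, simply connected Riemannian or Lorentzian manifold whose curvature is not constant. Suppose that some metric is geodesically, but not affinely, equivalent to $g$. Then
$$D(g)=\frac{k(k+1)}{2}+\ell$$
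for some integers $k,\ell$ with $0\le k\le n-2$ and $1\le \ell\le\lfloor\frac{n-k+1}{3}\rfloor$.
\end{thm}

The list is sharp, by the following companion result from \cite{FM}. It plays no role in the proof of Theorem~\ref{main}; for completeness we verify it in Section~\ref{sec:real}.

\begin{thm}[Fedorova--Matveev]\label{real}
Let $n,k,\ell$ satisfy the inequalities of Theorem~\ref{main}, and let $\frac{k(k+1)}{2}+\ell\ge 2$. Then $\R^n$ carries a Riemannian and a Lorentzian metric which satisfy the hypotheses of Theorem~\ref{main} and have degree of mobility $\frac{k(k+1)}{2}+\ell$.
\end{thm}

\subsection{Overview of earlier proofs.}

The Riemannian case of Theorem~\ref{main} goes back to Shandra \cite{Sh}, with a correction in \cite{KMMS}. The proof in \cite{FM} begins with a theorem of Kiosak and Matveev \cite{KM}, valid in every signature: if $D(g)\ge3$, then \eqref{basic} extends to a closed system \eqref{ext}, which contains a constant $B$ and one more unknown function $\mu$. Three cases are then treated separately.

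If $B\ne0$, solutions are parallel tensors on a metric cone, possibly of signature $(n-1,2)$. These are classified by means of the holonomy decomposition and the canonical forms of pairs of matrices. If $B=0$ and some solution has $\mu\ne0$, one changes the metric on the members of an exhaustion of $M$ so as to return to the first case. In the remaining case, a splitting theorem for geodesically equivalent metrics yields a local normal form of $g$, which is then analyzed. The later work \cite{MR} on Einstein metrics follows the same scheme.

\subsection{How the difficulties of the Lorentzian signature are avoided.}

We also begin with the theorem of Kiosak and Matveev. It is the only non-classical result that we quote without proof. For every $B$, the solutions of \eqref{ext} are the parallel symmetric forms on a vector bundle of rank $n+1$. We do not classify these forms, but only examine them on the image of the curvature. Two observations then suffice.

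First, the curvature operators send a timelike vector into its orthogonal complement, which is Euclidean. So the spectral theorem applies, and produces common eigenvectors of all solutions. Second, common eigenspaces with \emph{linearly independent} eigenvalue functionals form a direct sum, even when $B=0$ and the natural metric of the bundle degenerates.

The other ingredients have known sources. The connection \eqref{conn} is the cone connection of \cite{MM,FM} when $B=-1$; for general $B$ it is a form of the tractor connection studied by Gover and Matveev \cite{GM}. Lemma~\ref{comm} is an argument that Boubel \cite[\S1.2]{Bo} gave for parallel endomorphisms. The shape of the count, a flat part plus one parameter for each block of rank at least three, is that of \cite{Sh,FM}.

\section{Degree of mobility and parallel forms on a bundle of rank $n+1$.}

\subsection{The Sinjukov equation and the extended system.}

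We write $\nabla$, or a comma, for the Levi-Civita connection of $g$. The Sinjukov equation for a symmetric tensor $a$ and a $1$-form $\lambda$ is
\begin{equation}\label{basic}
a_{ij,m}=\lambda_i g_{jm}+\lambda_j g_{im}.
\end{equation}
Taking the trace shows that $a$ determines $\lambda$. It is classical (\cite{Si}, see also \cite[\S2.1]{KM}) that
$$\bar g\ \longmapsto\ a_{ij}=\Bigl|\frac{\det\bar g}{\det g}\Bigr|^{\frac1{n+1}}\bar g^{pq}g_{pi}g_{qj}$$
is a bijection from the metrics geodesically equivalent to $g$ onto the nondegenerate solutions of \eqref{basic}, and that $\bar g$ is affinely equivalent to $g$ exactly when $\lambda\equiv0$.

\begin{thm}[{\cite[\S2.3]{KM}}]\label{KM}
Let $(M^n,g)$ be a connected pseudo-Riemannian manifold with $n\ge3$ and $D(g)\ge3$. Then there is a constant $B$ with the following property: for each solution $(a,\lambda)$ of \eqref{basic} there is a smooth function $\mu$ such that
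\begin{equation}\label{ext}
a_{ij,m}=\lambda_i g_{jm}+\lambda_j g_{im},\qquad
\lambda_{i,j}=\mu g_{ij}+Ba_{ij},\qquad
\mu_{,i}=2B\lambda_i .
\end{equation}
\end{thm}

The function $\mu$ is determined by $a$, so $D(g)$ is then the dimension of the solution space of \eqref{ext}.

\subsection{Solutions of the extended system as parallel forms.}

Fix a constant $B$. On $E=TM\oplus\R$ define the connection
\begin{equation}\label{conn}
\hn_X(u,s)=\bigl(\nabla_Xu+BsX,\ X(s)+g(X,u)\bigr).
\end{equation}
A field of symmetric bilinear forms on $E$ is the same as a triple $(a,\lambda,\mu)$, via
$$A\bigl((u,s),(v,t)\bigr)=a(u,v)+s\lambda(v)+t\lambda(u)+st\mu .$$
By \eqref{conn}, the triple corresponding to $\hn_XA$ is
$$\bigl(\nabla_Xa-\lambda\otimes g(X,\cdot)-g(X,\cdot)\otimes\lambda,\quad
\nabla_X\lambda-\mu g(X,\cdot)-Ba(X,\cdot),\quad X(\mu)-2B\lambda(X)\bigr).$$
Hence \emph{the solution space of \eqref{ext} is the space $\Par$ of parallel symmetric forms on $E$}. For $A\in\Par$, let $L_A$ be the self-adjoint endomorphism of $TM$ with $a=g(L_A\cdot,\cdot)$. The solution $(g,0,-B)$ gives an element $G\in\Par$, namely
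$$G\bigl((u,s),(v,t)\bigr)=g(u,v)-Bst,\qquad L_G=\mathrm{Id}.$$

A \emph{parallel subbundle} of $E$ is a family of subspaces of the fibers that is invariant under parallel transport. Sums and intersections of parallel subbundles are parallel subbundles. Their sections are preserved by $\hn$, and hence by its curvature.

\subsection{The curvature.}

Let $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ be the curvature of $g$. Applying \eqref{conn} twice and antisymmetrizing, we find that the curvature of $\hn$ is
\begin{equation}\label{curv}
\hR(X,Y)(u,s)=\bigl(Z(X,Y)u,\,0\bigr),\qquad
Z(X,Y)u=R(X,Y)u+B\bigl(g(Y,u)X-g(X,u)Y\bigr).
\end{equation}
The tensor $Z$ has all the algebraic symmetries of $R$. It vanishes identically only if $g$ has constant curvature $-B$. For $p\in M$ put
$$\F_p=\operatorname{span}\{Z(X,Y): X,Y\in T_pM\}\subset\mathfrak{so}(T_pM,g).$$
Every $A\in\Par$ satisfies $A(\hR(X,Y)\xi,\eta)+A(\xi,\hR(X,Y)\eta)=0$. Taking $\xi=(u,0)$ and $\eta=(v,0)$ or $\eta=(0,1)$, we get
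\begin{equation}\label{int}
a(Fu,v)+a(u,Fv)=0,\qquad \lambda(Fu)=0\qquad(F\in\F_p,\ u,v\in T_pM).
\end{equation}

\begin{lem}\label{comm}
If $A,A'\in\Par$ and $F\in\F_p$, then $L_AF\in\F_p$ and $L_AL_{A'}F=L_{A'}L_AF$.
\end{lem}

\begin{proof}
The expression $a(Z(X,Y)u,v)$ is skew in $X,Y$, is skew in $u,v$ by \eqref{int}, and satisfies the first Bianchi identity in $X,Y,u$. As for any curvature tensor, these three properties imply symmetry under the exchange of the pairs $(X,Y)$ and $(u,v)$. Therefore
$$a(Z(X,Y)u,v)=a(Z(u,v)X,Y)=g(Z(u,v)X,L_AY)=g(Z(X,L_AY)u,v).$$
Thus $L_AZ(X,Y)=Z(X,L_AY)$, and by skew-symmetry also $L_AZ(X,Y)=Z(L_AX,Y)$. This gives the first claim. It also shows that $L_AL_{A'}Z(X,Y)$ and $L_{A'}L_AZ(X,Y)$ both equal $Z(L_AX,L_{A'}Y)$.
\end{proof}

\section{Proof of Theorem \ref{main}.}

\subsection{Plan of the proof.}

By hypothesis, \eqref{basic} has a solution with $\lambda\not\equiv0$. Since $g$ is a solution too, $D(g)\ge2$. The value $2$ is in the list, with $k=\ell=1$. So assume $D(g)\ge3$ and take $B$ from Theorem~\ref{KM}; then $D(g)=\dim\Par$. Replacing $g$ by $-g$ if necessary, we take the signature to be $(+,\dots,+)$ or $(-,+,\dots,+)$.

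Let $W\subset E$ be the smallest parallel subbundle that contains the values of $\hR$, that is, all vectors $(Fu,0)$ with $p\in M$, $F\in\F_p$, $u\in T_pM$. The curvature of $g$ is not constant, so $W\ne0$. For a linear functional $\chi:\Par\to\R$ put
$$W_\chi=\{\xi\in W:\ A(\xi,\cdot)=\chi(A)\,G(\xi,\cdot)\ \text{ for all }A\in\Par\}.$$
This is a parallel subbundle, because $W$, $G$ and every $A$ are parallel. We shall show that $W$ is spanned by subbundles $W_\chi$ of rank at least three. The number $k$ will be the corank of $W$, and $\ell$ the dimension of the span of the functionals $\chi$ that occur.

\subsection{Common eigenvectors in the image of the curvature.}

Call $u\in T_pM$ \emph{admissible} if $g$ is positive definite on $u^\perp$. The admissible vectors are the nonzero ones in the Riemannian case and the timelike ones in the Lorentzian case. In both cases they span $T_pM$.

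Call a linear functional $\chi:\Par\to\R$ a \emph{weight} if there are a point $p$, an admissible $u\in T_pM$ and $F\in\F_p$ such that
\begin{equation}\label{weight}
v:=Fu\ne0\qquad\text{and}\qquad L_Av=\chi(A)\,v\quad\text{for all }A\in\Par .
\end{equation}
In this situation $\chi(G)=1$, and
\begin{equation}\label{v}
g(u,v)=0,\qquad g(v,v)>0,\qquad (v,0)\in W_\chi .
\end{equation}
Indeed, the first relation holds because $F$ is skew, and it implies the second. For the third, $\lambda(v)=0$ by \eqref{int}, so $A((v,0),(w,t))=a(v,w)=\chi(A)\,G((v,0),(w,t))$.

\begin{lem}\label{span}
$W$ is the sum of the subbundles $W_\chi$, where $\chi$ runs over the weights.
\end{lem}

\begin{proof}
Let $u\in T_pM$ be admissible. The space $\F_pu=\{Fu:F\in\F_p\}$ lies in $u^\perp$, so it is Euclidean. By Lemma~\ref{comm}, the self-adjoint operators $L_A$ preserve it and commute on it. Hence it has a basis of common eigenvectors, and each of these satisfies \eqref{weight} for some weight $\chi$.

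By \eqref{v}, the parallel subbundle $\sum W_\chi\subset W$ therefore contains $(Fu,0)$ for all $F\in\F_p$ and all admissible $u$. By linearity it contains $(Fu,0)$ for all $u$. Since $p$ is arbitrary, it equals $W$.
\end{proof}

\begin{lem}\label{three}
If $\chi$ is a weight, then $\rk W_\chi\ge3$.
\end{lem}

\begin{proof}
Take $p,u,F,v$ as in \eqref{weight}, and write $F=\sum_i Z(X_i,Y_i)$. Extend $X_i,Y_i$ to local vector fields, and extend $(v,0)$ to a local section $\xi$ of $W_\chi$. Then $\eta=\sum_i\hR(X_i,Y_i)\xi$ is a local section of $W_\chi$. By \eqref{curv} it has the form $(w,0)$, with $w(p)=Fv$. So the fiber of $W_\chi$ at $p$ contains
$$(v,0),\qquad (Fv,0),\qquad \hn_u\eta=\bigl(\nabla_uw,\ g(u,Fv)\bigr).$$
Now $g(u,Fv)=-g(v,v)\ne0$, whereas $g(u,v)=0$. Hence the first two vectors are linearly independent, and the third is not in their span.
\end{proof}

\subsection{Linearly independent weights give a direct sum.}

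\begin{lem}\label{direct}
If the weights $\chi_1,\dots,\chi_\ell$ are linearly independent, then the sum $W_{\chi_1}+\dots+W_{\chi_\ell}$ is direct.
\end{lem}

\begin{proof}
The subbundles are parallel, so it suffices to check this at one point. Choose a point $p$ and $A_0=(a,\lambda,\mu)\in\Par$ with $\lambda(p)\ne0$. Choose also $A_1,\dots,A_\ell\in\Par$ with $\chi_i(A_j)=\delta_{ij}$. Suppose that $\xi_1+\dots+\xi_\ell=0$ at $p$, with $\xi_i\in W_{\chi_i}$. Then for each $j$
$$0=\sum_iA_j(\xi_i,\cdot)=\sum_i\chi_i(A_j)\,G(\xi_i,\cdot)=G(\xi_j,\cdot).$$
As $g$ is nondegenerate, $\xi_j=(0,s)$ for some $s\in\R$. For every $w\in T_pM$ we then have
$$s\lambda(w)=A_0\bigl(\xi_j,(w,0)\bigr)=\chi_j(A_0)\,G\bigl(\xi_j,(w,0)\bigr)=0 .$$
Hence $s=0$, that is, $\xi_j=0$.
\end{proof}

\subsection{Counting dimensions.}

Let $k=n+1-\rk W$, and let $\ell$ be the dimension of the span of the weights in $\Par^*$. Consider
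$$\Par_0=\{A\in\Par:\ A(\xi,\cdot)=0\ \text{ for all }\xi\in W\}.$$
This is the space of parallel symmetric forms on $E/W$. The bundle $E/W$ has rank $k$, and it is flat because $\hR$ takes values in $W$. Since $M$ is simply connected, $\dim\Par_0=\frac{k(k+1)}2$.

On the other hand, $\Par_0$ is the common kernel of the weights. Indeed, if all weights vanish on $A$, then $A\in\Par_0$ by Lemma~\ref{span}. Conversely, let $A\in\Par_0$, and let $\chi$ and $v$ be as in \eqref{weight}. Then $0=A((v,0),(v,0))=\chi(A)\,g(v,v)$, so $\chi(A)=0$ by \eqref{v}. Thus $\Par_0$ has codimension $\ell$ in $\Par$, and
$$D(g)=\dim\Par=\frac{k(k+1)}2+\ell .$$

Since $W\ne0$, Lemma~\ref{span} shows that there is a weight. It is nonzero because $\chi(G)=1$, so $\ell\ge1$. Applying Lemmas~\ref{three} and~\ref{direct} to $\ell$ linearly independent weights, we obtain
$$3\ell\le\rk W=n+1-k .$$
Hence $\ell\le\lfloor\frac{n-k+1}3\rfloor$ and $k\le n-2$. This proves Theorem~\ref{main}. \qed

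\section{Proof of the realization Theorem \ref{real}.}\label{sec:real}

We use the examples of \cite[\S7]{FM}. Choose integers $d_1,\dots,d_\ell\ge2$ with $k+\sum(d_i+1)=n+1$. Let $h_i$ be the Euclidean metric on $\R^{d_i}$, except that $h_1$ is the Minkowski metric in the Lorentzian case. Let $C_i=\R_{>0}\times\R^{d_i}$ carry the metric $\hat g_i=dr_i^2+r_i^2h_i$. In the product $(\widehat M,\hat g)$ of the Euclidean space $\R^k$ and the cones $C_1,\dots,C_\ell$, take the hypersurface
$$M=\{|x|^2+r_1^2+\dots+r_\ell^2=1\}$$
with the induced metric $g$. It is diffeomorphic to $\R^n$. Its unit normal is the field $\nu=\sum x_j\partial_{x_j}+\sum r_i\partial_{r_i}$, whose covariant derivative is the identity. By the Gauss formula, $(u,s)\mapsto u-s\nu$ identifies $E$, with the connection \eqref{conn} for $B=-1$, with $T\widehat M|_M$.

We first compute $\Par$ for $B=-1$. Let $V_i\subset TM$ be the tangent bundle of the factor $\R^{d_i}$. The operators $\hR(X,Y)$ with $X,Y\in V_i$ span $\mathfrak{so}(V_i)$. If $A=\hat g(\widehat L\cdot,\cdot)$ is parallel, then $\widehat L$ commutes with these operators. So it preserves $V_i$ and, being self-adjoint, acts there as a scalar $c_i$. This scalar is constant, since it is an eigenvalue of a parallel endomorphism. The parallel subbundle $\ker(\widehat L-c_i)$ contains $V_i$. It therefore also contains $\hn_{\partial_y}\partial_y=\mp r_i\partial_{r_i}$, where $y$ is a standard coordinate on $\R^{d_i}$, and hence all of $TC_i$. Thus $\Par$ consists exactly of the sums of $\sum c_i\hat g_i$ and a constant symmetric form on $\R^k$, and
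$$D(g)\ge\dim\Par=\tfrac{k(k+1)}2+\ell\ge2 .$$

Let $(a,\lambda,\mu)$ correspond to $\hat g_1\in\Par$. Our assumption gives $k+\ell\ge2$, so $\mu=r_1^2$ is nonconstant on $M$, and $\lambda\not\equiv0$. The solution $g+a$ is nondegenerate: it is positive definite in the directions of the variables $x_j,r_i$, and a positive multiple of $h_i$ on $V_i$. It therefore yields a metric that is geodesically, but not affinely, equivalent to $g$.

If $D(g)=2$, then $D(g)=\dim\Par$ by the last display. If $D(g)\ge3$, let $B'$ be the constant of Theorem~\ref{KM}. Comparing the second equation of \eqref{ext} for $B'$ and for $-1$, we see that $(B'+1)a$ is pointwise proportional to $g$. Since $a=g$ on $V_1$ but $a\not\equiv g$, this forces $B'=-1$, and again $D(g)=\dim\Par$.

Finally, $g$ does not have constant curvature. Otherwise \eqref{conn} would be flat for a suitable $B$, and $D(g)$ would be at least $\frac{(n+1)(n+2)}2$. This proves Theorem~\ref{real}. \qed

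\end{document}
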